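# Exact optical absorption of tight-binding electrons in a Peierls chain at arbitrary band-filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the optical absorption of non-interacting electrons in the self-consistently distorted chain of Brazovskii, Dzyaloshinskii, and Krichever. The result is exact for commensurate and incommensurate band-filling and for any strength of the distortion. It retains the finite band width and the bond-length ("η"-)terms of the current operator. All dipole matrix elements follow from one explicit function of the difference of two spectral parameters. The known spectra of the dimerized chain, of a weak charge-density wave, and of a continuum soliton are limiting cases. For irrational filling we prove that the absorption has a dense set of van-Hove singularities, although there are only three one-particle bands.

## I. Introduction

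Doped polymers and many charge-transfer salts are Peierls insulators whose bands are not half filled. Their lattices then distort with a long or incommensurate period. Optical absorption is one of the most direct probes of this state, so it is useful to have a model whose spectrum is known at every filling.

For half filling, Gebhard, Bott, Scheidler, Thomas, and Koch (1997) gave the absorption of the dimerized tight-binding chain in closed form. They showed that unequal bond lengths add "η-terms" to the current operator. Their calculation uses the two-site unit cell and does not carry over to other fillings.

Away from half filling the analytical results known to us rely on a linearized dispersion. They cover a weak sinusoidal distortion (Lee, Rice, and Anderson 1974), a single soliton (Suzuki, Ozaki, Etemad, Heeger, and MacDiarmid 1980); (Kim and Wilkins 1996), and the soliton lattice close to half filling (Brazovskii and Matveenko 1981); (Horovitz 1982). These continuum treatments require a gap much smaller than the band width, and they contain no η-terms.

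Brazovskii, Dzyaloshinskii, and Krichever (1982), abbreviated BDK, found the ground state of a discrete Peierls chain at all fillings. Their solution was recently rederived and extended (Cépas and Quémerais 2023). To our knowledge its optical absorption has not been calculated.

In this work we do so without approximation, for a static lattice at zero temperature. The distortion and the band structure are due to BDK. We also use a known property of finite-gap wave functions: their products are total derivatives of a kernel built from theta functions (Fay 1973); (Grinevich and Orlov 1989). The matrix elements (18), the spectra (22), (23), (28), and (29), and the results of section V are new.

In section II we diagonalize the Hamiltonian. Section III gives the matrix elements of the current, and section IV the optical conductivity. In section V we analyze the incommensurate spectrum. In section VI we recover the earlier results and obtain the soliton absorption on the lattice. Section VII treats the second solvable chain of BDK, and section VIII summarizes.

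## II. The distorted tight-binding Hamiltonian

We consider

$$
\hat T=-\sum_{l,\sigma}t_l\left(\hat c^+_{l,\sigma}\hat c_{l+1,\sigma}+\hat c^+_{l+1,\sigma}\hat c_{l,\sigma}\right),\qquad t_l=t_0\,e^{-(r_l-a)/\lambda}. \tag{1}
$$

Here $r_l$ is the length of the bond between sites $l$ and $l+1$, and $a$ is its mean. There are $n$ electrons per site. By particle-hole symmetry we may take $0<n<1$; the limit $n\to1$ is treated in section VI. We set $\hbar=1$, measure momenta in units of $1/a$, and write $h=\pi n/2$ for the Fermi momentum.

BDK add the lattice energy $\sum_l(At_l^2+Pr_l)$, which describes an exponential repulsion and a pressure. They find that the ground state has

$$
t_l^2=t_0^2\,\frac{\theta_4(y_l-h)\,\theta_4(y_l+2h)}{\theta_4(y_l)\,\theta_4(y_l+h)},\qquad y_l=lh+\phi . \tag{2}
$$

The $\theta_j$ are Jacobi's functions with nome $q=e^{-\tau}$ (Whittaker and Watson 1927). Self-consistency fixes $t_0$ and $\tau$, and the energy does not depend on the phase $\phi$. Below we use only the form (2), and allow any $t_0>0$, $\tau>0$, and $\phi$.

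We need the standard properties $\theta_1(y+\pi)=-\theta_1(y)$, $\theta_4(y+\pi)=\theta_4(y)$, and

$$
\begin{aligned}
\theta_{1,4}(y+i\tau)&=-e^{\tau-2iy}\,\theta_{1,4}(y),\qquad
\theta_4(y+i\tau/2)=ie^{\tau/4-iy}\,\theta_1(y),\\
\ln\theta_4(y)&={\rm const}-\sum_{j\ge1}\frac{\cos 2jy}{j\sinh j\tau}.
\end{aligned}\tag{3}
$$

For real $y$, Kronecker's function has the Fourier series

$$
F(y,\zeta)\equiv\frac{\theta_1'(0)\,\theta_4(y+\zeta)}{\theta_1(\zeta)\,\theta_4(y)}=\sum_{m=-\infty}^{\infty}\frac{e^{2imy}}{\sin(\zeta+im\tau)} . \tag{4}
$$

To see this, integrate $Fe^{-2imy}$ around the period rectangle. The function $F$ gains a factor $e^{-2i\zeta}$ under $y\to y+i\tau$, and its only pole, at $y=i\tau/2$, has residue $e^{-i\zeta}$.

The same integration shows that an entire $\pi$-periodic function with this factor vanishes for generic $\zeta$. This gives two identities,

$$
\begin{aligned}
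&\theta_1(u-h)\theta_4(y+h+u)\theta_4(y-h)+\theta_1(u+h)\theta_4(y-h+u)\theta_4(y+h)\\
&\qquad=\frac{\theta_1(2h)}{\theta_1(h)}\,\theta_1(u)\,\theta_4(y+u)\,\theta_4(y),
\end{aligned}\tag{5a}
$$

$$
\frac{\theta_4(y+u)\theta_4(y+\tilde u)}{\theta_4(y-h)\theta_4(y+h)}
=\frac{\theta_1(u+h)\theta_1(\tilde u+h)F(y-h,u+\tilde u)-\theta_1(u-h)\theta_1(\tilde u-h)F(y+h,u+\tilde u)}{\theta_1(2h)\,\theta_1'(0)} . \tag{5b}
$$

For (5a), divide the difference of the two sides by $\theta_4(y)\theta_4(y-h)$. For (5b), take the difference itself. The residues cancel by (3), so both functions are entire. They have $\zeta=u+h$ and $\zeta=u+\tilde u$, respectively, and hence vanish.

Now let $u=\pi/2+iw$ or $u=iw$ with real $w$. On both lines $|\theta_1(u-h)|=|\theta_1(u+h)|\ne0$. We can therefore define $D$ and a real momentum $k$ by

$$
\theta_1(u\mp h)=De^{\pm ik}. \tag{6}
$$

The sign $\varepsilon=D/D^*$ is $+1$ on the first line and $-1$ on the second. Equation (5a) states that

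$$
\chi_l=\frac{\theta_1(2h)}{D}\,\frac{e^{ikl}\,\theta_4(y_l+u)}{\sqrt{\theta_4(y_l-h)\theta_4(y_l+h)}},\qquad
E=-t_0\,\frac{\theta_1(2h)\,\theta_1(u)}{\theta_1(h)\,D} \tag{7}
$$

solve $-t_l\chi_{l+1}-t_{l-1}\chi_{l-1}=E\chi_l$. The replacement $(D,k)\to(-D,k+\pi)$ reverses the sign of $E$.

Let primes denote a second solution. Since $\theta_4(y+u')^*=\theta_4(y-u')$, equations (5b) and (6) give

$$
\chi_l'^*\chi_l=\varepsilon'B\,(f_{l+1}-f_{l-1}),\qquad f_l=e^{i(k-k')l}F(y_l,u-u'),\qquad B=\frac{\theta_1(2h)}{\theta_1'(0)}>0 . \tag{8}
$$

We insert (4) and let $w'\to w$ to find

$$
|\chi_l|^2=2\varepsilon B\left[\frac{dk}{dw}+\sum_{m\neq0}\frac{\sin 2mh}{\sinh m\tau}\,e^{2imy_l}\right]. \tag{9}
$$

The sum has zero site average at every filling, because a term that does not oscillate with $l$ has $\sin 2mh=0$. Hence $\varepsilon\,dk/dw>0$. With $\rho=|dw/dk|$, the function $\chi_l\sqrt{\rho/(2B)}$ has unit mean square.

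Differentiating (6) gives $2\,dk/dw=Z(u-h)-Z(u+h)$, where $Z=\theta_1'/\theta_1$. This is even and $\tau$-periodic in $w$. By (3), the integral of $Z(x+iw)$ over $|w|<\tau/2$ equals $\pi-2x$ for $0<x<\pi$. We label the two lines by "v" and "s", and choose $k_{\rm v}(0)=0$ and $k_{\rm s}(0)=\pi/2$. Then

$$
\begin{aligned}
k_{\rm v}(w)&=\arg\theta_2(h-iw), & k_{\rm v}(w+\tau)&=k_{\rm v}(w)+2h,\\
k_{\rm s}(w)&=\pi/2+\arg\theta_1(h-iw), & k_{\rm s}(w+\tau)&=k_{\rm s}(w)-(\pi-2h).
\end{aligned}\tag{10}
$$

The inverse functions $w_{\rm v}(k)$ and $w_{\rm s}(k)$ are analytic for all real $k$. So are the energies

$$
E_{\rm v}(k)=-t_0\frac{\theta_1(2h)}{\theta_1(h)}\frac{\theta_2(iw_{\rm v})}{|\theta_2(h+iw_{\rm v})|},\qquad
E_{\rm s}(k)=it_0\frac{\theta_1(2h)}{\theta_1(h)}\frac{\theta_1(iw_{\rm s})}{|\theta_1(h+iw_{\rm s})|}. \tag{11}
$$

They obey $E_{\rm v}(k+2h)=E_{\rm v}(k)$ and $E_{\rm s}(k+\pi-2h)=-E_{\rm s}(k)$.

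In the extended zone scheme we use the first line for $|k|<h$ and the second for $h<k<\pi-h$. The remaining momenta follow from $u(k+\pi)=u(k)$ and $E(k+\pi)=-E(k)$. This yields a valence band $[-E_1,-E_2]$, a middle band $[-E_3,E_3]$, and a conduction band $[E_2,E_1]$. The edges lie at $u=\pi/2$, $\pi/2+i\tau/2$, and $i\tau/2$, where the duplication formula for $\theta_1(2h)$ gives

$$
E_1=2t_0\frac{\theta_3(h)\theta_4(h)}{\theta_3(0)\theta_4(0)},\qquad
E_2=2t_0\frac{\theta_2(h)\theta_4(h)}{\theta_2(0)\theta_4(0)},\qquad
E_3=2t_0\frac{\theta_2(h)\theta_3(h)}{\theta_2(0)\theta_3(0)} . \tag{12}
$$

The valence band is filled. The band width is $W=2E_1$, and the Peierls gap is $\Delta^{\rm P}=E_2-E_3$.

The function $z=E^2$ is even and elliptic in $u$, with residues $\pm Bt_0^2$ at its only poles $u=\pm h$. Comparison of poles and zeros gives

$$
z-E_*^2=2Bt_0^2\,\frac{dk}{dw},\qquad
\left(Bt_0^2\,\frac{dz}{du}\right)^2=z\prod_{j=1}^3(z-E_j^2),
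$$

with $E_*^2=2Bt_0^2Z(h)$. The sign of $dk/dw$ implies $E_3<E_*<E_2$. Thus $\rho$ and the velocity $V=dE/dk$ are algebraic in the energy,

$$
\rho=\frac{2Bt_0^2}{|E^2-E_*^2|},\qquad
V^2=\frac{(E_1^2-E^2)(E^2-E_2^2)(E^2-E_3^2)}{(E^2-E_*^2)^2}. \tag{13}
$$

In particular, $E(k)$ is even and strictly increasing on $0<k<\pi$.

For rational $n$ the chain has a period $\nu$, the denominator of $n/2$. We take a ring whose length $L$ is a multiple of $\nu$, with the boundary condition $\chi_{l+L}=i\chi_l$. The $L$ allowed momenta avoid the band edges and never include both $k$ and $-k$. Their energies are therefore distinct, and the normalized states $|k\rangle$ form a complete orthonormal basis.

## III. Current operator and transition matrix elements

The Peierls substitution with the actual bond lengths gives the current operator (Gebhard *et al.* 1997)

$$
\hat\jmath=-ie\sum_{l,\sigma}t_l\,r_l\left(\hat c^+_{l+1,\sigma}\hat c_{l,\sigma}-\hat c^+_{l,\sigma}\hat c_{l+1,\sigma}\right). \tag{14}
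$$

The η-terms come from $r_l-a=-\lambda\ln(t_l/t_0)$. Setting $\lambda=0$ in the formulae below discards them.

Let $J_l=t_l(\chi_l'^*\chi_{l+1}-\chi_{l+1}'^*\chi_l)$. The Schrödinger equation implies $J_l-J_{l-1}=(E'-E)\chi_l'^*\chi_l$. By (8) this is solved by

$$
J_l=\varepsilon'B\,(E'-E)\,(f_l+f_{l+1}). \tag{15}
$$

There is no additional constant. It would have the form $e^{i(k-k')l}C(y_l)$ with $e^{i(k-k')}C(y+h)=C(y)$. All Fourier coefficients of $C$ then vanish, except for countably many $k'$, and these values follow by continuity.

We multiply (15) by $r_l$ and sum over the ring,

$$
\langle k'|\hat\jmath|k\rangle=i\varepsilon'e\,(E'-E)\sqrt{\rho\rho'}\;\frac1L\sum_l\frac{r_l+r_{l-1}}{2}\,f_l . \tag{16}
$$

Equation (2) gives $t_l^2t_{l-1}^2=t_0^4\,\theta_4(y_l+2h)\theta_4(y_l-2h)/\theta_4(y_l)^2$. The series in (3) then yields

$$
\frac{r_l+r_{l-1}}{2}=a\sum_{j=-\infty}^\infty\eta_je^{2ijy_l},\qquad
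\eta_0=1,\qquad \eta_{j\ne0}=-\frac{\lambda}{2a}\,\frac{\sin^2 2jh}{j\sinh j\tau}. \tag{17}
$$

We multiply this series by (4) and carry out the sum over $l$. The result is

$$
\langle k'|\hat\jmath|k\rangle=i\varepsilon'ea\,(E'-E)\sqrt{\rho\rho'}\sum_{m:\;k+2mh\equiv k'\ ({\rm mod}\ 2\pi)}e^{2im\phi}\,G(u-u'+im\tau), \tag{18}
$$

where

$$
\begin{aligned}
G(\zeta)&=\sum_{j=-\infty}^{\infty}\frac{\eta_j}{\sin(\zeta+ij\tau)}=\frac{1-(\lambda/a)\Lambda(\zeta)}{\sin\zeta},\\
\Lambda(\zeta)&=\sum_{j\ge1}\frac{\sin^2 2jh}{j}\,\coth j\tau\;\frac{\sin^2\zeta}{\sin^2\zeta+\sinh^2j\tau}.
\end{aligned}\tag{19}
$$

The dipole matrix elements are obtained by dividing (18) by $i(E'-E)$. For transitions from the valence band into the middle band we have $\zeta=\pi/2+ix$ with real $x$. For those into the conduction band we have $\zeta=ix$. Without η-terms, $|G|$ is simply $1/\cosh x$ and $1/|\sinh x|$, respectively.

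The case $k'=k+\pi$, where $u'=u$, needs a comment. As $k'\to k+\pi$ in (15), only the $m=0$ Fourier term is of the form $0/0$. Its limit is proportional to $(-1)^l$. It does not contribute, because (2) implies $\sum_l(-1)^lr_l=0$. Thus a term of (19) with vanishing denominator is to be omitted; its coefficient $\eta_j$ is zero.

Small denominators cause no difficulty either. For an allowed transition into the conduction band, $k_{\rm v}(w'+x)-k_{\rm v}(w')$ is an odd multiple of $\pi$. Let $M$ be the maximum of $dk_{\rm v}/dw$. Then (10) implies

$$
|x|\ge\pi/M,\qquad |\sin 2jh|\le M\,|x+j\tau|\quad\text{for all } j. \tag{20}
$$

Consequently, on all allowed transitions the $j$-th term of $G$ is continuous in $h$ and $k$, and is bounded by ${\rm const}\times e^{-|j|\tau-|x+j\tau|}$. Summation gives $|G|\le{\rm const}\times(1+|x|)e^{-|x|}$, locally uniformly in $h$.

## IV. Optical conductivity

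Let ${\cal N}_\perp$ be the number of chains per unit area. For $\omega>0$ the Kubo formula reads, including spin,

$$
{\rm Re}\,\sigma(\omega)=\frac{2\pi{\cal N}_\perp}{La\omega}\sum_{k\ {\rm filled}}\ \sum_{k'\ {\rm empty}}|\langle k'|\hat\jmath|k\rangle|^2\,\delta(\omega-E'+E). \tag{21}
$$

Limits of spectra are understood after integration with a continuous function of compact support in $\omega>0$.

For a commensurate chain we insert (18) and let $L\to\infty$,

$$
{\rm Re}\,\sigma={\cal N}_\perp e^2a\,\omega\sum_{m=0}^{\nu-1}\int_{-h}^{h}dk\,\rho\rho'\,
\Bigl|\sum_{j=-\infty}^\infty e^{2ij\nu\phi}\,G\bigl(u-u'+i(m+j\nu)\tau\bigr)\Bigr|^2\delta(\omega-E'+E). \tag{22}
$$

The primed quantities belong to $k'=k+2mh$, and only empty final states are kept. For $\lambda=0$ the inner sum is $F(\nu\phi,u-u'+im\tau)$, evaluated with $\nu\tau$ in place of $\tau$.

An average over $\phi$ removes the interference terms. The variable $K=k+2mh$ then runs over the real axis, and the initial state enters through $w_{\rm v}(K)=w_{\rm v}(k)+m\tau$. There are two kinds of empty final states.

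The final state lies in the middle band when $p\pi+h<K<(p+1)\pi-h$ for an integer $p$. Here we substitute $k=K-2ph$. By (10), the initial and final parameters become $w_{\rm v}(k)+p\tau$ and $w_{\rm s}(k)+p\tau$. The energies become $E_{\rm v}(k)$ and $E_{\rm s}(k)$, and the new intervals tile the real axis.

The final state lies in the conduction band when $K=k+p\pi$ with $|k|<h$ and $p$ odd.

Collecting both parts, we obtain our main result, ${\rm Re}\,\sigma=\sigma_1+\sigma_2$ with

$$
\sigma_1(\omega)={\cal N}_\perp e^2a\,\omega\int_{-\infty}^{\infty}dk\,\rho_{\rm v}(k)\rho_{\rm s}(k)\,
\frac{\bigl[1-\frac\lambda a\Lambda(\frac\pi2+ix)\bigr]^2}{\cosh^2x}\,\delta\bigl(\omega+E_{\rm v}(k)-E_{\rm s}(k)\bigr), \tag{23a}
$$

$$
\sigma_2(\omega)={\cal N}_\perp e^2a\,\omega\sum_{p\ {\rm odd}}\int_{-h}^{h}dk\,\rho_{\rm v}(k)\rho_{\rm v}(k+p\pi)\,
\frac{\bigl[1-\frac\lambda a\Lambda(ix_p)\bigr]^2}{\sinh^2x_p}\,\delta\bigl(\omega+E_{\rm v}(k)+E_{\rm v}(k+p\pi)\bigr). \tag{23b}
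$$

Here $x=w_{\rm v}(k)-w_{\rm s}(k)$ and $x_p=w_{\rm v}(k+p\pi)-w_{\rm v}(k)$. Each solution of energy conservation contributes ${\cal N}_\perp e^2a\omega\,\rho\rho'|G|^2/|V'-V|$, with $\rho$ and $V$ from (13).

For irrational $n$, equation (23) holds for every $\phi$, without averaging. To show this, consider the measure

$$
\frac1L\sum_{\alpha,\beta}|\langle\beta|\hat\jmath|\alpha\rangle|^2\,\delta(E-E_\alpha)\,\delta(E'-E_\beta),
$$

where the sum runs over all one-particle eigenstates. Its support is bounded. Its moments are the traces $L^{-1}{\rm Tr}(\hat T^b\hat\jmath\,\hat T^c\hat\jmath)$. Up to boundary terms of order $1/L$, these are site averages of continuous functions of $y_l$ and $h$.

For irrational $n$ the $y_l$ are equidistributed modulo $\pi$, so the moments tend to the averages over $y$. For rational $n$ the same averages result from the average over $\phi$. The limiting measure is therefore weakly continuous in $h$. It has no weight in the gaps for rational $n$, and hence none for irrational $n$.

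The Fermi energy lies in a gap, so the conductivity is continuous in $h$ as well. The right-hand side of (23) is continuous by dominated convergence and the bound after (20). The two sides agree for rational $n$, and thus for all $n$.

## V. Optical absorption in incommensurate Peierls insulators

We now take $n$ irrational and analyze (23).

The spectrum contains no discrete lines. If a transition energy $E'-E$ were equal to a constant on an interval of $k$, the two velocities would agree there. The rational function $V^2(E)$ in (13) would then be periodic, which is impossible. The transition energies are analytic, so the spectrum is absolutely continuous.

Absorption sets in at $\omega=\Delta^{\rm P}$, which corresponds to $k=h$ and $x=0$ in (23a). By (3) and (12),

$$
\Lambda(\pi/2)=\sum_{j\ge1}\frac{1-\cos4jh}{j\sinh 2j\tau}=\ln\frac{\theta_3(h)\theta_4(h)}{\theta_3(0)\theta_4(0)}=\ln\frac{W}{4t_0}.
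$$

The dipole moment at threshold is therefore

$$
|\mu|=\frac{2eaBt_0^2}{\sqrt{(E_2^2-E_*^2)(E_*^2-E_3^2)}}\,\left|1-\frac\lambda a\ln\frac{W}{4t_0}\right| . \tag{24}
$$

The η-terms become more important for higher Umklapp processes. Every term of $\Lambda(\pi/2+ix)$ grows with $|x|$, and $\sum_j\sin^2(2jh)/j$ diverges. Hence $\Lambda(\pi/2+ix)$ increases strictly to infinity. For $0<(\lambda/a)\ln(W/4t_0)<1$, the matrix element into the middle band thus vanishes at exactly one value of $|x|$.

The function $\Lambda(ix)$ also tends to $+\infty$ along allowed transitions. Each term with $j\tau<|x|$ is at least $\sin^2(2jh)/j$. For the other terms put $d_j=j\tau-|x|$. By (20), their moduli are at most $M^2d_j^2\coth\tau/(e^{2d_j}-1)$, and the sum of these is bounded in $x$.

It follows that, for every $\lambda\ge0$, all allowed transitions with sufficiently large $|m|$ have $G\neq0$. The shifts $2mh$ are dense modulo $2\pi$, so such transitions come arbitrarily close to any pair of filled and empty states. The supports of $\sigma_1$ and $\sigma_2$ are therefore exactly

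$$
[E_2-E_3,\;E_1+E_3]\qquad\text{and}\qquad[2E_2,\;2E_1]. \tag{25}
$$

Next we locate the singularities. An allowed transition with $G\neq0$ and $V(k)=V(k')$ is a stationary point of its transition energy $\omega_*$. It produces a divergence at least as strong as $|\omega-\omega_*|^{-1/2}$ on one side of $\omega_*$. All contributions to (23) are non-negative, so this divergence cannot cancel.

Consider a continuous path of pairs $(k,k')$ with equal velocities, along which $E'-E$ sweeps an interval $I$. Take any piece of the path on which $E'-E$ is not constant. Then $k'-k$ is not constant there either. Indeed, if $k'-k=b$ throughout, the function $E(k+b)-E(k)$ would have zero derivative on that piece. So $k'-k$ covers an interval, and equals $2mh$ modulo $2\pi$ for infinitely many $m$. Hence the singularities are dense in $I$.

It remains to construct such paths. For $\sigma_2$ we take $k'=\pi-k$ with $0<k<h$. Then $E'-E=2|E(k)|$ sweeps the whole second interval in (25).

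For $\sigma_1$ we take $k,k'>0$. At fixed $V>0$, equation (13) is cubic in $z=E^2$. It has a root below $E_3^2$, and so at most two between $E_2^2$ and $E_1^2$. The velocity therefore has a single maximum $V_{\max}$ in the valence band. For $V\le V_{\max}$ the root $z_-(V)$ below $E_3^2$ is unique, and it decreases continuously from $E_3^2$. There are two cases.

1. If $z_-(V_{\max})\ge0$, let $E$ cross the valence band and choose $E'=\mp\sqrt{z_-(V)}$. Then $E'-E$ runs from $E_2\mp E_3$ to $E_1\mp E_3$.
2. Otherwise, let $E'$ cross the middle band, where now $V<V_{\max}$. For $E$ choose the valence state of equal velocity that is nearer to $-E_2$, or the one nearer to $-E_1$. Then $E'-E$ runs from $E_2-E_3$ to $E_2+E_3$, or from $E_1-E_3$ to $E_1+E_3$.

We have thus shown the following for every irrational filling, every $\tau>0$, and every $\lambda\geq0$.

*The van-Hove singularities of the absorption are dense in $[2E_2,2E_1]$. They are also dense within the distance $\min(E_1-E_2,\,2E_3)$ from either end of $[E_2-E_3,E_1+E_3]$. In these ranges ${\rm Re}\,\sigma$ is integrable, but unbounded on every subinterval.*

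The one-particle density of states diverges only at the six band edges. The dense set arises from the Umklapp selection rule in (18). The squared matrix elements fall off at least as fast as $m^2e^{-2|m|\tau}$, so a broadened spectrum shows only the lowest orders.

## VI. Weak distortion and half band-filling

We first let $q\to0$ at fixed filling. Near threshold we put $w_{\rm v}=(\tau+x)/2$ and $w_{\rm s}=(\tau-x)/2$. To leading order, (10) and (13) give

$$
k-h=2q\sin2h\,\sinh x,\qquad \rho_{\rm v}^{-1}=\rho_{\rm s}^{-1}=4q\sin 2h\,\cosh x,\qquad E_{\rm s}-E_{\rm v}=\Delta^{\rm P}\cosh x,
$$

with $\Delta^{\rm P}=16t_0q\sin^2h\cos h$. Equation (23a) becomes

$$
{\rm Re}\,\sigma={\cal N}_\perp e^2a\,\frac{2t_0\sin h\;(\Delta^{\rm P})^2}{\omega^2\sqrt{\omega^2-(\Delta^{\rm P})^2}} . \tag{26}
$$

This is the rigid-lattice absorption edge of a weak charge-density wave (Lee, Rice, and Anderson 1974).

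To approach half filling we write $h=\pi/2-\alpha$ and let $\tau\to0$ at fixed $\gamma=\pi\alpha/\tau$. We use Jacobi's transformation,

$$
\theta_4(y)=\sqrt{\pi/\tau}\,\sum_je^{-(y-\pi/2-\pi j)^2/\tau},
$$

and the same series with a factor $(-1)^j$ for $\theta_1$. The amplitudes (2) then alternate between $t_0e^{\pm\gamma}$, apart from solitons of density $1-n$.

In the notation of Gebhard *et al.* (1997), $t_l\propto1+(-1)^l\delta$ and $r_l=a[1+(-1)^l\eta]$. Thus $\delta=\tanh\gamma$, $\eta=-\lambda\gamma/a$, and $W=4t_0\cosh\gamma$. To leading order we also find

$$
E_{\rm v}^2=4t_0^2(\sinh^2\gamma+\cos^2k),\qquad
\rho_{\rm v}=\frac{\tau}{\pi}\frac{\delta W^2}{4E_{\rm v}^2},\qquad
\rho_{\rm s}=\frac{\pi}{2\gamma},\qquad E_{\rm s}=0 .
$$

In (23b) we have $\omega\simeq2|E_{\rm v}|$ and $x_p\simeq p\tau+2p\alpha\rho_{\rm v}$. At fixed $p$, two terms of $\rho_{\rm v}\sum_j\eta_j/\sinh(x_p+j\tau)$ survive. The term $j=0$ tends to $\delta W^2/(\pi p\,\omega^2)$, and the term $j=-p$ tends to $\eta/(\pi p)$. The remainder is of order $\tau\ln\tau$. Since $\sum_{p\ {\rm odd}}(\pi p)^{-2}=1/4$, we obtain

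$$
\sigma_2\to\frac{{\cal N}_\perp e^2a}{2\omega^2}\,\frac{(\delta W^2+\eta\omega^2)^2}{\sqrt{(\omega^2-\delta^2W^2)(W^2-\omega^2)}},\qquad \delta W<\omega<W. \tag{27}
$$

This is the result of Gebhard *et al.* (1997), including their η-term. No weight is lost by taking the limit term by term, because the moments of section IV tend to those of the dimerized chain.

The part $\sigma_1$ is of first order in $1-n=2\gamma\tau/\pi^2$. It describes transitions into the soliton levels. With $k=\pi/2+\kappa$ we have $x\to\pi\kappa/(2\gamma)$, and the series for $\Lambda$ becomes the integral

$$
\Lambda_0(x)=\int_0^\infty\frac{d\xi}{\xi}\,\sin^2\!\Bigl(\frac{2\gamma\xi}{\pi}\Bigr)\coth\xi\;\frac{\cosh^2x}{\cosh^2x+\sinh^2\xi}.
$$

The band edges are now $E_2=2t_0\sinh\gamma$ and $E_1=2t_0\cosh\gamma$. For $E_2<\omega<E_1$ define $\kappa_0$ by $2t_0\sin\kappa_0=\sqrt{\omega^2-E_2^2}$. Energy conservation in (23a) is solved by $\kappa=\pm(\kappa_0+\pi j)$, so that

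$$
\frac{\sigma_1}{1-n}\to\frac{{\cal N}_\perp e^2a\,\pi^2t_0^2\sinh2\gamma}{\gamma^2\sqrt{(\omega^2-E_2^2)(E_1^2-\omega^2)}}\sum_{j=-\infty}^\infty\frac{[1-(\lambda/a)\Lambda_0(x_j)]^2}{\cosh^2x_j},\qquad x_j=\frac{\pi(\kappa_0+\pi j)}{2\gamma}. \tag{28}
$$

This is the midgap absorption on the lattice for any dimerization, averaged over the soliton position. For $\gamma\ll1$ and $\omega$ of order $E_2$, only $j=0$ remains and the η-terms drop out. We then recover the continuum line shape, with the prefactor given by Kim and Wilkins (1996).

## VII. Modulated site energies

The second solvable chain of BDK also couples the electrons to intramolecular displacements. Its ground state has a single gap. Up to a constant energy, the Hamiltonian is $-\hat T^2/t_0$ restricted to the even sites, where $\hat T$ now denotes the one-particle matrix. It has transfer amplitudes $t_lt_{l+1}/t_0$, site energies $-(t_{l-1}^2+t_l^2)/t_0$, and filling $n=4h/\pi$.

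The eigenfunctions are (7) on the even sites, with energies ${\cal E}=-E^2/t_0$ and with $k$ defined modulo $\pi$. By (9) their normalization is unchanged. Equation (8) shows that (15) is replaced by $\varepsilon'B({\cal E}'-{\cal E})f_{l+1}$ on the bond between $l$ and $l+2$. If $a$ again denotes the mean spacing, this bond has length $a-\lambda\ln(t_lt_{l+1}/t_0^2)$. That is the series (17) at $y_{l+1}$, with $\lambda$ doubled.

The dipole amplitudes are therefore half of those in (18), with $\lambda\to2\lambda$ and with the selection rule taken modulo $\pi$. The density of allowed momenta per site is doubled. The steps of section IV give

$$
{\rm Re}\,\sigma=\frac{{\cal N}_\perp e^2a\,\omega}{2}\int_{-\infty}^\infty dk\,\rho_{\rm v}\rho_{\rm s}\,
\frac{\bigl[1-\frac{2\lambda}{a}\Lambda(\frac\pi2+ix)\bigr]^2}{\cosh^2x}\,
\delta\!\left(\omega-\frac{E_{\rm v}^2-E_{\rm s}^2}{t_0}\right), \tag{29}
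$$

with $x$ as in (23a). An average over $\phi$ is again understood for rational filling.

## VIII. Summary

We have obtained the exact optical absorption of both solvable BDK chains, for arbitrary filling and strength of the distortion. The dipole matrix elements are inverse hyperbolic cosines or sines of a difference of spectral parameters, multiplied by an explicit bond-length factor. The lattice result at half filling and the continuum results for a weak distortion and for a soliton follow as limits.

The exact solution also shows two effects of the discrete lattice. The η-terms dominate the Umklapp processes of high order and can make a matrix element vanish. At irrational filling the van-Hove singularities are dense in whole frequency intervals.

The calculation assumes a static lattice, so it omits phonons and the sliding mode. It also omits Coulomb interactions and disorder. Finally, the distortion (2) is the ground state only for the solvable form of the lattice energy. Other repulsive potentials change the distortion and can pin it (Cépas and Quémerais 2023), and our formulae do not cover them.
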